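\documentclass[11pt,leqno]{article}
\usepackage{a4wide,amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\po}{\preccurlyeq}
\newcommand{\Peel}{\operatorname{Peel}}
\newcommand{\cn}{\operatorname{cr}}

\title{Conjugating periodic braids in quasi-linear time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A braid is periodic if it has a nonzero power which is central. Birman, Gebhardt and Gonz\'alez-Meneses solved the conjugacy search problem for periodic $n$-strand braids of length $l$ in time $O(l^3n^2\log n)$. We give a deterministic solution in time $O(\min\{l^2n,\ n^{c}\,l\log l\})$, where $c$ is an absolute constant. The conjugating element that we find has length $O(nl)$ in the band generators, and we prove that this is optimal in both $n$ and $l$. The main tool is a quasi-linear algorithm for least common multiples in the Birman-Ko-Lee structure. It applies to arbitrary braids, and it also computes their normal forms in quasi-linear time.
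\end{abstract}

\section{Introduction}

The {\it conjugacy decision problem} in a group asks whether two elements are conjugate, and the {\it conjugacy search problem} asks for an element which conjugates one to the other. We study both in the braid group
$$
B_n=\left\langle \sigma_1,\ldots,\sigma_{n-1}\ \left|\
\begin{array}{ll}
\sigma_i\sigma_j=\sigma_j\sigma_i & \text{if } |i-j|>1,\\
\sigma_i\sigma_j\sigma_i=\sigma_j\sigma_i\sigma_j & \text{if } |i-j|=1
\end{array}\right.\right\rangle ,
$$
for {\it periodic} braids, that is, those having a nonzero power in the center. Besides the Artin generators $\sigma_i$ we use the {\it band generators}
\begin{equation}\label{E:band}
a_{ts}=(\sigma_{t-1}\cdots\sigma_{s+1})\,\sigma_s\,(\sigma_{s+1}^{-1}\cdots\sigma_{t-1}^{-1}),\qquad 1\le s<t\le n .
\end{equation}
Words may contain inverses of generators unless they are called positive. Complexity is measured on a random access machine, where an operation on integers of $O(\log(l+n))$ bits has unit cost. We will prove:

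\begin{theorem}\label{T:main}
Let $X,Y\in B_n$ be given by words of length at most $l$ in the Artin generators, where $l\ge2$. There is a deterministic algorithm of complexity
$$
O\bigl(\min\{\,l^2n,\ n^{c}\,l\log l\,\}\bigr),
$$
with $c$ an absolute constant, which performs the following tasks.
\begin{enumerate}
\item[\rm(1)] It decides whether $X$ and $Y$ are periodic.
\item[\rm(2)] If they are, it decides whether they are conjugate.
\item[\rm(3)] If they are, it returns $C$ with $C^{-1}XC=Y$, as a word of length $O(nl)$ in the band generators or, if desired, of length $O(n^2l)$ in the Artin generators.
\end{enumerate}
\end{theorem}

The length $O(nl)$ cannot be improved.

\begin{theorem}\label{T:lower}
For all $n\ge4$ and $l\ge4n$ there are conjugate periodic braids $X,Y\in B_n$, of length at most $l$ in the Artin generators, such that every $C$ with $C^{-1}XC=Y$ has length at least $nl/150$ in the band generators.
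\end{theorem}

In particular, for each fixed $n\ge 4$ the running time in Theorem~\ref{T:main} is optimal up to the factor $\log l$.

The first solution of (1)--(3) which is polynomial in $n$ and $l$ is due to Birman, Gebhardt and Gonz\'alez-Meneses~\cite{BGGM}, and has complexity $O(l^3n^2\log n)$. Lee and Lee~\cite{LL07} gave a faster one which uses a single Garside structure, and later found explicit conjugating elements inside the relevant super summit sets~\cite{LL16}. All these methods pass through the classical computation of normal forms, which is quadratic in $l$. Bell and Schleimer~\cite{BS} recently solved the word problem in mapping class groups in time $O(l\log^3l)$ on a Turing machine, with a constant polynomial in the Euler characteristic. That makes (1) and (2) quasi-linear, but gives no conjugating element. Our main contribution is thus (3). As for lengths, Tao~\cite{Tao} proved a linear bound on conjugating elements in each fixed mapping class group. Theorems~\ref{T:main} and~\ref{T:lower} give the exact dependence on $n$ for periodic braids and band generators.

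The paper is arranged as follows. In Section~\ref{S:known} we recall the Birman-Ko-Lee structure and write a conjugating element as a least common multiple. In Section~\ref{S:peaks} we show how to read prefixes of a braid from its action on the free group. This is used twice: in Section~\ref{S:length} to bound the length of the conjugating element, and in Section~\ref{S:fast} to compute least common multiples quickly. Theorem~\ref{T:lower} is proved in Section~\ref{S:length}, and Theorem~\ref{T:main} in Section~\ref{S:proof}.

\section{Known results reduce the search to a least common multiple}\label{S:known}

Put $\delta=\sigma_{n-1}\cdots\sigma_1$ and $\varepsilon=\sigma_1\delta$. The element $\delta^n=\varepsilon^{n-1}$ is central. The following combines a theorem of Eilenberg and Ker\'ekj\'art\'o with a result of Gonz\'alez-Meneses.

\begin{theorem}[see {\cite[\S2]{BGGM}}]\label{T:EK}
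A braid is periodic if and only if it is conjugate to a power of $\delta$ or of $\varepsilon$. A periodic braid with exponent sum $k(n-1)$ is conjugate to $\delta^k$, and one with exponent sum $kn$ is conjugate to $\varepsilon^k$.
\end{theorem}

The only Garside structure we use is that of Birman, Ko and Lee~\cite{BKL}, from which the next facts are taken. We picture $a_{ts}$ as the chord $\{s,t\}$ of a convex $n$-gon. Disjoint chords commute, and
\begin{equation}\label{E:BKL}
a_{ts}a_{sr}=a_{tr}a_{ts}=a_{sr}a_{tr}\qquad(r<s<t).
\end{equation}
A braid is {\it positive} if it is a product of band generators, and $\alpha$ is a {\it prefix} of $\beta$, written $\alpha\po\beta$, if $\alpha^{-1}\beta$ is positive. This order makes $B_n$ a lattice, with least common multiple $\vee$. Left multiplications are automorphisms of the lattice. So is right multiplication by $\delta$, because $\tau(\beta)=\delta^{-1}\beta\delta$ permutes the band generators, adding $1$ modulo $n$ to their indices. The braids between $1$ and $\delta$ are called {\it simple}. They correspond to the non-crossing partitions of the vertices of the $n$-gon, ordered by refinement. The block $\{i_1<\dots<i_d\}$ contributes the factor $a_{i_di_{d-1}}\cdots a_{i_2i_1}$.

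We write $\sup\beta=\min\{r:\beta\po\delta^r\}$, and say that $\beta$ has {\it width at most $r$} if $\delta^{-r}\po\beta\po\delta^r$. A positive word of width at most $r$ has at most $(n-1)r$ letters. The {\it positive part} of $\beta$ is $\beta^+=1\vee\beta$. By left invariance,
\begin{equation}\label{E:plus}
\alpha\vee\beta=\alpha(\alpha^{-1}\beta)^+,\qquad \beta=\beta^+\bigl((\beta^{-1})^+\bigr)^{-1}.
\end{equation}

If $\beta$ is a product of $r$ simple elements and inverses of simple elements, the algorithm of~\cite{BKL} computes its left normal form in time $O(r^2n)$. The anti-automorphism $a_{ts}\mapsto a_{n+1-s,n+1-t}$ gives the same for the right normal form $\beta=b_1\cdots b_q\delta^p$. One has $\beta^+=\beta$ if $p\ge0$, and $\beta^+=b_1\cdots b_{q+p}$ (possibly an empty product) if $p<0$. We call this the {\it classical} computation of $\beta^+$.

A finite order automorphism of a lattice fixes the join of each orbit. This familiar argument gives the conjugating element we shall compute. For related fixed point arguments about periodic elements, see~\cite{Bestvina,Bessis}.

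\begin{lemma}\label{L:join}
If $X^n=\delta^{kn}$, then
$$
D=\bigvee_{j=0}^{n-1}X^j\delta^{-jk}
$$
is the least positive braid satisfying $D^{-1}XD=\delta^k$.
\end{lemma}

\begin{proof}
The map $f(C)=XC\delta^{-k}$ is a lattice automorphism with $f^n=\mathrm{id}$. Its fixed points are the elements conjugating $X$ to $\delta^k$. It fixes $D=\bigvee_j f^j(1)$, and every positive fixed point has all the $f^j(1)$ as prefixes.
\end{proof}

\section{Peaks in the free group detect prefixes}\label{S:peaks}

Let $F$ be free on $x_1,\ldots,x_n$. We use Artin's action of $B_n$ on $F$, as a left action, in the form $\sigma_i(x_i)=x_{i+1}$, $\sigma_i(x_{i+1})=x_{i+1}x_ix_{i+1}^{-1}$, the other generators being fixed. It preserves exponent sums and fixes $x_n\cdots x_1$. Induction on $t$ shows that $a_{ts}$ acts by
\begin{equation}\label{E:action}
x_s\mapsto x_t,\qquad x_t\mapsto x_tx_sx_t^{-1},\qquad x_j\mapsto x_tx_s^{-1}x_jx_sx_t^{-1}\quad(s<j<t),
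\end{equation}
and fixes the remaining generators. Also, with indices modulo $n$,
\begin{equation}\label{E:delta}
\delta(x_i)=x_nx_{i-1}x_n^{-1}.
\end{equation}

We identify elements of $F$ with reduced words. The {\it height} of a position in a word is the exponent sum of the part preceding it. A {\it peak} is an occurrence of a factor $x_ux_v^{-1}$. Its height is that of its middle position, and its {\it type} is the band generator with chord $\{u,v\}$.

Heights are an algebraic form of the wall crossing labels of Ito and Wiest~\cite{IW}, and Corollary~\ref{C:peaks}(c) below is a version of their theorem that these labels detect $\sup$. Parts (a) and (b) are analogous to Cumplido's theorem~\cite{Cumplido} that a bending point of a curve forces a prefix in the classical Garside structure. We give direct proofs.

Fix $b=a_{ts}$ and put $z=x_t^{-1}x_s$. Inverting~(\ref{E:action}) gives
\begin{equation}\label{E:inverse}
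b^{-1}(x_j)=p_j^{-1}q_j,\qquad
p_j=\begin{cases}z&\text{if }s\le j<t,\\ 1&\text{otherwise,}\end{cases}\qquad
q_j=\begin{cases}x_jz&\text{if }s<j\le t,\\ x_j&\text{otherwise.}\end{cases}
\end{equation}
Note that $q_s=q_t=x_s$. All heights in $b^{-1}(x_j)$ are at most $1$, so {\it applying $b^{-1}$ never increases the maximal height of a word}.

Define $L(x_j)=R(x_j^{-1})=p_j$ and $R(x_j)=L(x_j^{-1})=q_j$, so that $b^{-1}(y)=L(y)^{-1}R(y)$ for each letter $y$. We {\it frame} a word by adding a marker $\#$ at each end, and put $L(\#)=R(\#)=1$. To two adjacent symbols $yy'$ of a framed word we attach a {\it piece}, the reduced form of $R(y)L(y')^{-1}$.

\begin{lemma}\label{L:pieces}
For a reduced word $w$, the concatenation of the pieces of $\#w\#$ is the reduced word $b^{-1}(w)$. At most three consecutive pieces are empty.
\end{lemma}

\begin{proof}
The product of the pieces is $b^{-1}(w)$. A nonempty piece is $gg'^{-1}$ with $g\neq g'$ in $\{1,z,q_1,\ldots,q_n\}$. Its last letter determines $g'$, by the following table.
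$$
\begin{array}{c|c|c|c|c}
g' & 1 & z & q_s=q_t & q_j\ \ (j\ne s,t)\\ \hline
\text{last letter} & x_j,\ j\notin(s,t] & x_j,\ j\in(s,t] & x_s^{-1}\text{ or }x_t^{-1} & x_j^{-1}
\end{array}
$$
Let $gg'^{-1}$ and $g''g'''^{-1}$ be nonempty pieces with only empty pieces between them, and let $w'$ be the nonempty factor of $w$ lying between their positions. Then $b^{-1}(w')=g'^{-1}g''$, so $g'\ne g''$. By the table, $gg'^{-1}$ and $g'''g''^{-1}$ end in different letters. Hence the two pieces do not cancel.

Between two letters of $w$, an empty piece comes either from a peak of type $b$, or from a factor $x_u^{-1}x_v$ with $p_u=p_v$. For this purpose the left marker behaves as a negative letter and the right marker as a positive letter, both with $p=1$. The two kinds of factors alternate. Four consecutive empty pieces would therefore include a factor $x_u^{-1}x_v$ between two peaks of type $b$. This forces $\{u,v\}=\{s,t\}$, whereas $p_s\ne p_t$.
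\end{proof}

\begin{proposition}\label{P:peak}
Suppose that $w$ has a peak of type $a$ and height $H$. If $P$ is positive and $a\not\po P$, then $P^{-1}(w)$ has a peak of height $H$.
\end{proposition}

\begin{proof}
We use induction on the length of $P$, the case $P=1$ being trivial. Write $P=bP'$ with $b=a_{ts}$, so that $a\ne b$. By~(\ref{E:BKL}) and the commutation relations, a product $ba'$ is simple, with partition generated by the two chords, whenever the chord of $a'$ is
\begin{equation}\label{E:cases}
\text{disjoint from }\{s,t\},\qquad\text{or }\{u,t\}\text{ with }s<u<t,\qquad\text{or }\{s,v\}\text{ with }v\notin[s,t].
\end{equation}

Let the peak be $x_ux_v^{-1}$. By Lemma~\ref{L:pieces}, the piece $q_uq_v^{-1}$ occurs in $b^{-1}(w)$, starting at height $H-1$. If both or neither of $u,v$ lie in $(s,t]$, this piece is $x_ux_v^{-1}$. Otherwise, up to inverting the piece and exchanging $u$ and $v$, we have $u\in(s,t]$ and $v\notin(s,t]$. The piece is then $(x_ux_t^{-1})(x_sx_v^{-1})$, where one bracket disappears if $u=t$ or $v=s$.

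In every case we obtain one or two peaks of height $H$. Their types $a_i$ are as in~(\ref{E:cases}), and their chords together with $\{s,t\}$ connect $u$ to $v$. Hence $a\po\bigvee_i ba_i$. Since $a\not\po bP'$, some $a_i$ is not a prefix of $P'$. Now apply the induction hypothesis to $b^{-1}(w)$, $a_i$ and $P'$.
\end{proof}

By a {\it peak of a braid} $\beta$ we mean a peak of one of the words $\beta(x_1),\ldots,\beta(x_n)$.

\begin{corollary}\label{C:peaks}
Let $\beta\in B_n$.
\begin{enumerate}
\item[\rm(a)] The type of a peak of $\beta$ of height at least $2$ is a prefix of $\beta^+$.
\item[\rm(b)] If $\beta$ is positive, the type of every peak of $\beta$ is a prefix of $\beta$.
\item[\rm(c)] If $r=\sup\beta\ge1$, then $\beta$ has a peak of height at least $r+1$.
\end{enumerate}
\end{corollary}

\begin{proof}
The braid $(\beta^+)^{-1}\beta$ is the inverse of a positive braid, so it sends each $x_i$ to a word of maximal height $1$. If $\beta$ is positive it sends $x_i$ to $x_i$, which has no peak. Thus (a) and (b) follow from Proposition~\ref{P:peak} with $P=\beta^+$.

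For (c), the braid $P=\delta^r\beta^{-1}$ is positive and $\delta\not\po P$. As $\delta$ is the join of the band generators, one of them, say $a$, is not a prefix of $P$. By~(\ref{E:delta}), $\delta^r$ rotates the indices and conjugates by a positive word of length $r$. So for suitable $u,v$ the word $\delta^r(x_ux_v^{-1})$ has a peak of type $a$ and height $r+1$. Applying $P^{-1}$, we find that $\beta(x_u)\beta(x_v)^{-1}$ reaches height $r+1$. Hence so does $\beta(x_u)$ or $\beta(x_v)$. These words start at height $0$ and end at height $1$, so such a maximum is attained at a peak.
\end{proof}

\section{The length of conjugating elements}\label{S:length}

The obvious bound on $\sup(X^j\delta^{-jk})$ grows with $j$, and only gives $\sup D=O(nl)$ in Lemma~\ref{L:join}. We now remove the factor $n$. The idea is to map the lattice $B_n$, by Fox calculus, to a lattice of modules, where one can count dimensions. Reading Garside lengths from degrees in a linear representation goes back to Krammer~\cite{Krammer}; see also~\cite{IW}.

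\begin{proposition}\label{P:short}
Let $X$ be a word of length $l$ in the band generators, with $X^n=\delta^{kn}$. Then $X^j\delta^{-jk}\po\delta^l$ for all $j\in\mathbb Z$. Hence the braid $D$ of Lemma~\ref{L:join} is a product of at most $(n-1)l$ band generators.
\end{proposition}

\begin{proof}
Put $\beta_j=X^j\delta^{-jk}$, which depends only on $j$ modulo $n$.

\medskip\noindent{\it Step 1: A skew field.} Since $F$ is residually nilpotent, it has a free nilpotent quotient $\Gamma$ of rank $n$ in which distinct initial segments of each of the finitely many words $\beta_j(x_i)$ remain distinct. As $\Gamma$ is finitely generated, nilpotent and torsion-free, $\mathbb Q\Gamma$ is a Noetherian domain. It therefore has a skew field of fractions $K$. The ring $\mathbb Q\Gamma$ is graded by exponent sum, and the top degree extends to a function $\deg$ on $K$ such that $-\deg$ is a discrete valuation. The group $B_n$ acts on $K$ preserving $\deg$. Put $\mathcal O=\{\lambda\in K:\deg\lambda\le0\}$ and $\pi=x_1^{-1}$. The nonzero left ideals of $\mathcal O$ are the $\pi^h\mathcal O=\mathcal O\pi^h$ with $h\geq0$.

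Let $M$ be the left $K$-vector space with basis $dx_1,\ldots,dx_n$. The degree of a vector is the largest degree of its coordinates. Extend $d$ to $F$ by $d(ww')=dw+w\,dw'$. Thus each letter $x_i^{\pm1}$ of $w$ contributes $\pm g\,dx_i$ to $dw$, where $g$ is the initial segment ending at the lower of the two ends of that letter. By the chain rule, $\beta(\lambda\,dw)=\beta(\lambda)\,d\beta(w)$ defines a semilinear action of $B_n$ on $M$. The linear map $\partial:M\to K$ with $\partial(dw)=w-1$ is equivariant, so its kernel $V$, of dimension $n-1$, is invariant.

By a {\it module} we mean a finitely generated $\mathcal O$-submodule spanning $V$. For modules $A\supset A'$, let $[A:A']$ be the length of $A/A'$, and extend this index additively to all pairs. Braids and multiplication by $\pi$ permute the modules and preserve the index, and $\beta(\pi A)=\pi\beta(A)$. Put
$$
\Lambda=\{v\in V:\deg v\le0\}.
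$$

\noindent{\it Step 2: Three properties of $\Lambda$.}

(i) $\delta\Lambda=\pi^{-1}\Lambda$. Indeed, let $v=\sum\lambda_i\,dx_i\in V$. By~(\ref{E:delta}) we have $d\delta(x_i)=x_n\,dx_{i-1}+(1-\delta(x_i))\,dx_n$. Since $\sum\lambda_i(x_i-1)=0$, we get $\delta v=\sum\delta(\lambda_i)x_n\,dx_{i-1}$. So $\delta$ raises degrees in $V$ by exactly $1$.

(ii) For a band generator $a$ we have $\Lambda\subset a\Lambda$ and $[a\Lambda:\Lambda]=1$. The inclusion holds because the heights in $a^{-1}(x_i)$ are at most $1$, so that $\deg d\,a^{-1}(x_i)\le0$. The homomorphism $\beta\mapsto[\beta\Lambda:\Lambda]$ sends $\delta$ to $n-1$ by (i), so it is the exponent sum.

(iii) If $r=\sup\beta_j\ge1$, then $\beta_j\Lambda$ contains a vector of degree at least $r$. By the choice of $\Gamma$ no terms of $d\beta_j(x_i)$ cancel, so Corollary~\ref{C:peaks}(c) gives an $i$ with $\deg d\beta_j(x_i)\ge r$. The vector $\omega=d(x_n\cdots x_1)$ is fixed by $B_n$ and has degree $n-1$, while $\lambda=(x_i-1)(\partial\omega)^{-1}$ has degree $1-n$. Therefore $v=dx_i-\lambda\omega$ lies in $\Lambda$, and $\beta_jv=d\beta_j(x_i)-\beta_j(\lambda)\omega$ has degree at least $r$.

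\medskip\noindent{\it Step 3: Counting dimensions.} Let $\Phi(v)=\pi^kX(v)$. By (i), $\Phi^j\Lambda=\beta_j\Lambda$, so the module $N=\sum_j\beta_j\Lambda$ satisfies $\Phi N=N$.

The word $X\delta^{-k}$ has at most $2l$ letters and exponent sum zero, so at most $l$ of its letters are positive. Form the sum of the modules $\gamma\Lambda$ as $\gamma$ runs through the initial segments of this word. By (ii), a negative letter does not enlarge the sum, and a positive letter enlarges it by index at most $1$. Hence
$$
[\Lambda+\Phi\Lambda:\Lambda]\le l .
$$

Let $\overline N=N/\pi N$, a vector space over $\mathcal O/\pi\mathcal O$. For a module $A\subset N$ and $h\ge0$, let $U_h(A)$ be the image of $N\cap\pi^{-h}A$ in $\overline N$. Filtering $N/A$ by the images of the $\pi^hN$ gives
$$
[N:A]=\sum_{h\ge0}\operatorname{codim}U_h(A).
$$
The subspaces $U_h(\Lambda)$ increase with $h$, and the $\Phi$-translates of $U_0(\Lambda)$ span $\overline N$. So if $U_h(\Lambda)\ne\overline N$, then $U_h(\Lambda)$ is not $\Phi$-invariant. In that case it is strictly smaller than $U_h(\Lambda+\Phi\Lambda)$, which contains $\Phi U_h(\Lambda)$. Comparing $[N:\Lambda]$ with $[N:\Lambda+\Phi\Lambda]$, we see that this happens for at most $l$ values of $h$. Thus $U_l(\Lambda)=\overline N$, and Nakayama's lemma gives $N\subset\pi^{-l}\Lambda$. By (iii), $\sup\beta_j\le l$ for all $j$.
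\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:lower}]
Let $p=\lfloor n/4\rfloor$ and $m=\lfloor(l-2n+2)/4\rfloor$, and put $A=(\sigma_1\sigma_3\cdots\sigma_{2p-1})^{2m}$. Take
$$
Y=\delta^2,\qquad X=A\delta^2A^{-1}=\delta^2\sigma_{2p+1}^{2m}\sigma_1^{-2m}.
$$
Both words have length at most $l$. If $C^{-1}XC=Y$, then $C=AZ$ where $Z$ commutes with $\delta^2$.

For $1\le i\le2p$, let $\cn_i(\beta)$ be the signed number of crossings between the strands of $\beta$ which start at $2i-1$ and $2i$. The braid $\delta^{2p}$ shifts positions by $2p$ modulo $n$, and any two of its strands cross $0$, $1$ or $2$ times, positively. From $\delta^{2p}Z=Z\delta^{2p}$ we get $|\cn_i(Z)-\cn_{i+p}(Z)|\le2$ for $i\le p$. The braid $A$ is pure, with $\cn_i(A)=2m$ and $\cn_{i+p}(A)=0$. Hence
$$
\sum_{i=1}^{2p}|\cn_i(C)|\ge p(2m-2).
$$
In the word~(\ref{E:band}), every crossing involves one of two particular strands, and no two strands cross twice. Our $2p$ pairs of strands are disjoint, so each band letter changes the sum by at most $2$. Thus $C$ has length at least $p(m-1)$. Finally $p\ge n/7$ and $m-1\ge(l-2n-5)/4\ge3l/64$, so $p(m-1)\ge nl/150$.
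\end{proof}

\section{Least common multiples can be computed in quasi-linear time}\label{S:fast}

Corollary~\ref{C:peaks} suggests computing $\beta^+$ by removing high peaks one at a time. The words $\beta(x_i)$ may be exponentially long, so we only keep weighted counts of their short factors. Each removal updates these counts by additions and comparisons. The counts have a linear number of digits, so doing this directly would still take quadratic time. We remove that obstacle first.

\subsection{Additions and comparisons of long integers}

Consider integer registers $R_1,\ldots,R_m$, initially $(1,0,\ldots,0)$. An {\it instruction} is either an assignment $R_i\leftarrow R_j\pm R_k$ or a query for the sign ($+$, $0$ or $-$) of a register.

\begin{proposition}\label{P:machine}
Given $t\ge2$, any sequence of at most $t$ instructions can be executed in time $m^{O(1)}t\log t$, even if each instruction is revealed only after all earlier queries have been answered.
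\end{proposition}

The proof divides time as in the half-gcd algorithm of Knuth and Sch\"onhage, which also inspires~\cite{BS}. The difficulty is that leading digits can cancel. We control this with a flag of linear forms taking small values, in the spirit of Frank and Tardos~\cite{FT}. We use the fact that in our model $b$-bit integers can be multiplied, and hence divided, in time $O(b)$~\cite{Schonhage}.

\begin{proof}
We may assume that $t$ is a power of $2$. Arrange the dyadic intervals of $[0,t)$ in a binary tree. The {\it norm} of an integer linear form is the sum of the absolute values of its coefficients. Each instruction acts on the registers by a matrix with rows of norm at most $2$. When an interval has been executed, we compute its matrix by multiplying those of its two halves.

Let $I$ be an interval of length $b$. Let $u\in\mathbb Z^m$ be the vector of registers at its start, which we do not compute, and let $G=2^{2mb}\ge4$. A {\it request to $I$} is an integer form $\varphi$ of norm at most $2^b$. An {\it answer} is a floating point number with $20mb$ significant bits which approximates $\varphi(u)$ with relative error at most $G^{-8}$. In particular it has the correct sign, so a query is settled by one request to a leaf. Exponents have $O(\log mt)$ bits.

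The root knows $u$ and answers directly. Any other interval $I$ may {\it forward} a request to its parent, after composing it with the matrix of the left half if $I$ is the right half. The resulting form has norm at most $2^{2b}$, so it is a valid request, and the parent returns $\varphi(u)$ with relative error at most $G^{-16}$. We show that $I$ can answer all its requests while forwarding at most $m^2$ of them.

The interval keeps a list of independent requests $\varphi_i$ that it has forwarded, together with the parent's answers $z_i$. If a new request $\varphi$ is not in their span, it is forwarded and added to the list. Otherwise write $\varphi=\sum c_i\varphi_i$. By Cramer's rule,
\begin{equation}\label{E:cramer}
\textstyle\sum|c_i|\le m2^{mb}\le G .
\end{equation}
If $z_i=0$ whenever $c_i\neq0$, the answer is $0$. If not, let $Z=|z_k|$ be the largest $|z_i|$ with $c_i\ne0$. Compute a number $z$ within $G^{-15}Z$ of $\sum c_iz_i$. Terms with $|z_i|<G^{-17}Z$ may be dropped, so this involves only integers of $O(mb)$ bits. By~(\ref{E:cramer}), $|z-\varphi(u)|\le G^{-14}Z$. There are two cases.
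\begin{itemize}
\item If $|z|\ge G^{-3}Z$, then $z$ has relative error at most $G^{-10}$. Rounding it gives an answer.
\item Otherwise $|\varphi(u)|<2G^{-3}Z<|\varphi_k(u)|/G$. We forward $\varphi$, round the result to obtain an answer, and put $\varphi$ in place of $\varphi_k$ in the list. The list stays independent since $c_k\ne0$.
\end{itemize}

To count the replacements, choose forms $\psi_1,\ldots,\psi_m$ successively, where $\psi_i$ minimizes $|\psi(u)|$ among the forms of norm at most $2^b$ outside the span of its predecessors. These forms are used only in the analysis. The numbers $\mu_i=|\psi_i(u)|$ are nondecreasing. The {\it rank} of a nonzero request $\varphi$ is the least $i$ with $\varphi\in\operatorname{span}(\psi_1,\ldots,\psi_i)$. By minimality and~(\ref{E:cramer}), a request of rank $i$ satisfies
$$
\mu_i\le|\varphi(u)|\le G\mu_i .
$$
So in the second case $\varphi$ has smaller rank than $\varphi_k$. Each of the $m$ places in the list is therefore filled at most $m$ times, as claimed.

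It follows that every interval receives at most $2m^2$ requests. Handling them, and computing the matrix of the interval, takes $m^{O(1)}$ arithmetic operations on integers of $m^{O(1)}b$ bits. So each of the $1+\log_2t$ levels of the tree costs $m^{O(1)}t$.
\end{proof}

\subsection{Weighted counts of factors}

Put $T=2^{52n}$. For a braid $\beta$ and a string $p$ of at least two symbols, define the {\it weight}
$$
W_\beta(p)=\sum T^{H}.
$$
The sum is over the occurrences of $p$ in the framed words $\#\beta(x_1)\#,\ldots,\#\beta(x_n)\#$, and $H$ is the height between the first two symbols of the occurrence. We store weights in registers up to a common factor which is a power of $T$. Multiplying by $T$ takes $52n$ doublings. To divide a register by $T$, we multiply all the others by $T$.

\begin{lemma}\label{L:update}
Let $b$ be a band generator. From the weights of all strings of length $2$ for $\beta$, one can obtain those for $b^{-1}\beta$, or for $b\beta$, with $n^{O(1)}$ registers, instructions and other steps.
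\end{lemma}

\begin{proof}
We first compute $W_\beta$ on all strings of length at most $6$. View $F$ as the fundamental group of a punctured disc, based in an interval $J$ of the boundary. Choose disjoint {\it walls} from the punctures to the rest of the boundary, dual to $x_1,\ldots,x_n$. An arc with ends in $J$ spells a word by its signed crossings with the walls. The $x_i$ are spelled by disjoint simple arcs, and $\beta$ is induced by a homeomorphism. So, after removing bigons, the reduced words $\beta(x_i)$ are spelled by disjoint simple arcs. Cutting along the walls turns these arcs into disjoint chords of a polygon, in which the marker $\#$ stands for the side $J$.

Let $p$ be a nonempty word without markers. Its occurrences are parallel subarcs, so they are linearly ordered. After the last wall of $p$ they continue as disjoint chords issuing from one side of the polygon. Hence the occurrences followed by a given symbol $y'$ are consecutive. These groups appear in the cyclic order of the sides, which does not depend on $\beta$. The same holds for the occurrences preceded by a given symbol $y$.

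Lay the occurrences end to end on a line, in their order, giving length $T^H$ to one that starts at height $H$. Those preceded by $y$ form an interval of length $W_\beta(yp)$. Those followed by $y'$ form an interval of length $T^{-e}W_\beta(py')$, where $e=\pm1$ is the exponent of the first letter of $p$. The endpoints of both intervals are known partial sums of such lengths, and $W_\beta(ypy')$ is the length of their intersection. It is therefore found by additions, subtractions and comparisons. Four rounds of this treat the $O(n^6)$ strings of length at most $6$.

By Lemma~\ref{L:pieces}, a factor of length $2$ in $\#b^{-1}\beta(x_i)\#$ lies within one piece, or joins two successive nonempty pieces, or joins a marker to the nearest nonempty piece. It thus arises from a unique minimal factor of $\#\beta(x_i)\#$, of length at most $6$, and that factor determines the difference of heights, which is bounded. So each new weight is an explicit sum of $n^{O(1)}$ terms $T^eW_\beta(p)$, with $p$ of length at most $6$ and $e$ bounded.

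Finally, by~(\ref{E:action}) and~(\ref{E:inverse}), the substitution $x_i\mapsto x_{n+1-i}^{-1}$ conjugates $a_{ts}$ to $a_{n+1-s,n+1-t}^{-1}$. Hence $b$ also acts by pieces as in Lemma~\ref{L:pieces}, and the same argument applies to $b\beta$.
\end{proof}

For a word $\beta$ in the band generators and a threshold $\theta$, define $\Peel(\beta,\theta)$ as follows. Start with $P=1$. While $W_{P^{-1}\beta}(x_ux_v^{-1})>\theta$ for some $u,v$, replace $P$ by $Pa$, where $a$ has chord $\{u,v\}$. Then return the word $P$.

The initial weights are found by applying Lemma~\ref{L:update} to the letters of $\beta$ from right to left. The threshold is kept in a register and rescaled with the weights. So, by Proposition~\ref{P:machine}, if the input and output have length $O(nr)$ and $\theta$ is $0$ or $T^{r/2}$, the procedure takes time $n^{O(1)}r\log r$.

\subsection{Computing the positive part}

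A weight reveals the height of the highest peak only approximately, since there may be many low peaks. With our choice of $T$ the error is a fraction of the width, so we can halve the width and repeat.

\medskip\noindent{\bf Algorithm A.}

Input: A power of two $r$, and a braid $\beta$ of width at most $r$, given by a word of length at most $3nr$ in the band generators.

Output: A positive word for $\beta^+$.
\begin{enumerate}
\item If $r\le2$, compute $\beta^+$ classically and return it.
\item Let $P=\Peel(\beta,T^{r/2})$ and $\gamma=P^{-1}\beta$.
\item Let $Q=\Peel(\gamma^{-1},T^{r/2})$.
\item Let $S=\Peel(\gamma Q\delta^{r/2},0)$.
\item Apply Algorithm A to $r/2$ and $S\delta^{-r/2}$. Return $P$ followed by the result.
\end{enumerate}

\begin{proposition}\label{P:A}
Algorithm A is correct and has complexity $n^{O(1)}r\log(2r)$.
\end{proposition}

\begin{proof}
Let $r\ge4$. A band generator or its inverse multiplies lengths in $F$ by at most $5$. So a braid of length at most $5nr$ has at most $n5^{5nr}\le T^{r/4}\le T^{r/2-1}$ peaks. For such a braid, a weight $W(x_ux_v^{-1})>T^{r/2}$ forces a peak $x_ux_v^{-1}$ of height at least $2$.

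We claim that $P\po\beta^+$ throughout step 2. As long as this holds, $P$ has length at most $nr$, so the preceding remark applies to $P^{-1}\beta$. By Corollary~\ref{C:peaks}(a), the next letter $a$ satisfies
$$
Pa\po P(P^{-1}\beta)^+=P\vee\beta=\beta^+ .
$$
This proves the claim. So step 2 stops within $nr$ letters, and $\beta^+=P\gamma^+$. When it stops, $\gamma$ has no peak higher than $r/2$, and Corollary~\ref{C:peaks}(c) gives $\gamma^+\po\delta^{r/2}$.

Next, $(\gamma^{-1})^+=\beta^{-1}(\beta\vee P)=(\beta^{-1})^+\po\delta^r$, and $\gamma$ has length at most $4nr$. The same argument shows that step 3 stops within $nr$ letters, with $Q\po(\gamma^{-1})^+$ and $Q^{-1}\gamma^{-1}\po\delta^{r/2}$. Therefore
$$
\gamma\po\gamma Q\po\gamma^+\po\delta^{r/2}\qquad\text{and}\qquad\delta^{-r/2}\po\gamma Q .
$$
So $(\gamma Q)^+=\gamma^+$, and $\gamma Q$ has width at most $r/2$.

The braid $\gamma Q\delta^{r/2}$ lies between $1$ and $\delta^r$. By Corollary~\ref{C:peaks}(b), step 4 only removes prefixes of it, and by (c) the step continues until nothing is left. Hence $S\delta^{-r/2}$ is a word for $\gamma Q$ of length at most $3nr/2$. The recursive call is thus valid, and the output is $P\gamma^+=\beta^+$. Steps 2--4 cost $n^{O(1)}r\log r$, and $r$ is halved at each call.
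\end{proof}

\begin{corollary}\label{C:normal}
For arbitrary words of length $l\geq2$ in the band generators, the word problem can be solved and least common multiples can be computed in time $n^{O(1)}l\log l$. The Birman-Ko-Lee normal forms can be computed in time $n^{O(1)}l\log^2l$.
\end{corollary}

\begin{proof}
A word of length $l$ has width at most $l$, so the first sentence follows from~(\ref{E:plus}). For normal forms we may assume, after multiplying by a power of $\delta$, that $1\po\beta\po\delta^{2r}$ with $r=O(l)$ a power of $2$. Write the right normal form as $b_1\cdots b_{2r}$, allowing factors $1$ on the left and $\delta$ on the right. Then $b_1\cdots b_r=(\beta\delta^{-r})^+$. Two calls to Algorithm A give positive words for both halves, and we recurse on each. The left normal form follows by symmetry.
\end{proof}

\section{Proof of Theorem~\ref{T:main}}\label{S:proof}

Each algorithm below has two versions, according to whether positive parts are computed classically or by Algorithm A. These give the two bounds in Theorem~\ref{T:main}, and we run the version with the smaller bound.

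\subsection{Conjugates of $\delta^k$}

Put $f(C)=XC\delta^{-k}$. We approach the braid $D$ of Lemma~\ref{L:join} in stages, each of which halves the width of $C^{-1}f(C)$. Proposition~\ref{P:short} ensures that few steps are needed while the width is large.

\medskip\noindent{\bf Algorithm B.}

Input: A word $X$ of length $l$ in the band generators, with exponent sum $k(n-1)\ne0$.

Output: A positive word for $D$ if $X^n=\delta^{kn}$, and `Fail' otherwise.
\begin{enumerate}
\item Put $C=1$ and $q=\lfloor\log_2l\rfloor$.
\item For $h=2^q,2^{q-1},\ldots,2,1,0$, let $m=\min\{n,\lceil l/h\rceil\}$ (with $m=n$ if $h=0$), and do the following.
\begin{enumerate}
\item Repeat $m$ times: replace $C$ by $C\vee f(C)\delta^{-h}$.
\item Repeat $m$ times: replace $C$ by $C\vee f^{-1}(C)\delta^{-h}$.
\item Unless $C^{-1}f(C)$ has width at most $h$, return `Fail'.
\end{enumerate}
\item Return $C$.
\end{enumerate}

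\begin{proposition}\label{P:B}
Algorithm B is correct and has complexity $O(\min\{l^2n,\ n^{c}\,l\log(2l)\})$.
\end{proposition}

\begin{proof}
Let $\mathcal S(j,s)=\{C:f^j(C)\po C\delta^s\}$. Each of these sets is closed under $\vee$, under $f^{\pm1}$, and under right multiplication by $\delta^{\pm1}$. So once $C$ lies in one of them, it stays there. Note that $C^{-1}f(C)$ has width at most $h$ exactly when $C\in\mathcal S(1,h)\cap\mathcal S(-1,h)$.

If the algorithm returns $C$, then $f(C)=C$, and so $X^n=\delta^{kn}$. Conversely, suppose that $X^n=\delta^{kn}$. By Proposition~\ref{P:short}, $C\in\mathcal S(j,l)$ for all $j$ at the start, and hence always. If step (a) starts from $C_0$, it ends with
$$
C_1=\bigvee_{j=0}^{m}f^j(C_0)\delta^{-jh}.
$$
The only new term in $f(C_1)\delta^{-h}$ is $f^{m+1}(C_0)\delta^{-(m+1)h}$. This is a prefix of $C_0$ if $mh\ge l$, and a prefix of $f(C_0)\delta^{-h}$ if $m=n$. Hence $C_1\in\mathcal S(1,h)$. In the same way step (b) ends in $\mathcal S(-1,h)$, so the test (c) is passed. Since $f(D)=D$, we have $1\po C\po D$ throughout. The output is a fixed point of $f$, so it equals $D$ by Lemma~\ref{L:join}.

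For the complexity, we keep $C$ as an unsimplified product and compute only with $E=C^{-1}f(C)$. A replacement multiplies $C$ on the right by
$$
P=(E\delta^{-h})^+\ \text{ in (a)},\qquad P=(\tau^k(E^{-1})\delta^{-h})^+\ \text{ in (b)},
$$
and changes $E$ to $P^{-1}E\,\tau^{-k}(P)$, which we rewrite using~(\ref{E:plus}). During stage $h$ the width of $E$ is at most $\max\{2h,1\}$, whether or not $X$ is periodic. For the first stage this holds because $X\delta^{-k}$ has at most $l$ letters of each sign, and for later stages it follows from the preceding test. So each replacement or test needs a bounded number of positive parts of products of $O(h+1)$ simple elements and their inverses.

The classical version therefore costs $\sum_{h\ge1}O((l/h)\,h^2n)+O(n^2)$, the sum being over powers of $2$ up to $l$. This is $O(l^2n)$, since $k\ne0$ forces $l\ge n-1$. With Algorithm A the cost is $\sum_h n^{O(1)}(h+1)\log(h+2)=n^{O(1)}l\log(2l)$.
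\end{proof}

\subsection{Conjugates of $\varepsilon^k$}

We use the reduction to symmetric braids from~\cite{BGGM}, with a more economical translation back to $B_n$. Let $n\ge3$. Let $P_{n,2}\subset B_n$ consist of the braids whose permutation fixes $2$. Let $Sym_{2n-2}\subset B_{2n-2}$ consist of the {\it symmetric} braids, those fixed by $\tau^{n-1}$. For $1\le u\le n-1$ write $u^*=u+n-1$, and put
$$
g_u=a_{u^*u},\qquad g_{vu}=a_{vu}a_{v^*u^*}\quad(u<v\le n-1).
$$

\begin{proposition}[{\cite[\S4.2.1]{BGGM}}]\label{P:Theta}
There is an isomorphism $\Theta:P_{n,2}\to Sym_{2n-2}$ which sends $\varepsilon$ to the element $\delta$ of $B_{2n-2}$ and satisfies
$$
\Theta^{-1}(g_u)=\sigma_1a_{u+1,1}^2\sigma_1^{-1},\qquad\Theta^{-1}(g_{vu})=\sigma_1a_{v+1,u+1}\sigma_1^{-1}.
$$
From a word of length $l$ in the Artin generators representing an element of $P_{n,2}$, one can compute in time $O(l)$ a word of length at most $2l$ in the band generators representing its image.
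\end{proposition}

For a band generator $a$ of $B_{2n-2}$, call $\hat a=a\vee\tau^{n-1}(a)$ a {\it symmetric generator}. A chord is either a diameter or disjoint from the opposite chord. So the symmetric generators are the $g_u$, the $g_{vu}$, and the elements
$$
a_{u^*v}\,a_{v^*u}=g_u^{-1}g_{vu}\,g_u ,
$$
where the equality is~(\ref{E:BKL}) for $u<v<u^*$ and for $u<u^*<v^*$. Thus $\Theta^{-1}$ sends each symmetric generator to an explicit word of at most $7$ band letters.

\medskip\noindent{\bf Algorithm C.}

Input: A word $X$ of length $l$ in the Artin generators, with exponent sum $kn$, where $n-1$ does not divide $k$.

Output: $C$ with $C^{-1}XC=\varepsilon^k$ if $X$ is periodic, and `Fail' otherwise.
\begin{enumerate}
\item Unless the permutation of $X$ has exactly one fixed point, return `Fail'. Let $C_0$ be a shortest Artin word carrying this point to $2$.
\item Compute $Z=\Theta(C_0^{-1}XC_0)$. Unless its exponent sum is $k(2n-3)$, return `Fail'.
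\item Apply Algorithm B to $Z\in B_{2n-2}$. If it fails, return `Fail'. Otherwise write its output $D$ as a product of symmetric generators.
\item Return $C_0\,\Theta^{-1}(D)$.
\end{enumerate}

\begin{proposition}\label{P:C}
Algorithm C is correct and has complexity $O(\min\{l^2n,\ n^{c}\,l\log l\})$. Its output has length $O(nl)$ in the band generators.
\end{proposition}

\begin{proof}
If $X$ is periodic, it is conjugate to $\varepsilon^k$, so its permutation has exactly one fixed point. Moreover $(C_0^{-1}XC_0)^{n-1}=\varepsilon^{k(n-1)}$, whence $Z^{2n-2}=\delta^{k(2n-2)}$. So no step fails. Conversely, suppose that no step fails. The lattice automorphism $\tau^{n-1}$ fixes $Z$ and $\delta$. It therefore fixes every multiplier $P$ in Algorithm B, and hence $D$. Applying $\Theta^{-1}$ to $D^{-1}ZD=\delta^k$ shows that the output conjugates $X$ to $\varepsilon^k$.

Since $l\ge n$, the word $Z$ has length $O(l)$. By Proposition~\ref{P:short}, $D$ has length $O(nl)$, and so does the output. By Proposition~\ref{P:B}, it only remains to factor $D$ within the stated time.

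In the classical version, each $P$ comes in normal form, so its simple factors are symmetric. The partition of such a factor consists of pairs of opposite blocks and at most one invariant block. A pair of opposite blocks is a product of symmetric generators, by interleaving the two commuting words. By~(\ref{E:BKL}), an invariant block $\{u_1<\dots<u_d<u_1^*<\dots<u_d^*\}$ equals $g_{u_du_{d-1}}\cdots g_{u_2u_1}\,g_{u_1}$. This takes time $O(n)$ per simple factor, which is no more than it took to produce the factor.

In the other version we run $\Peel(D,0)$, removing $\hat a$ whenever the procedure finds $a$. A symmetric positive braid with prefix $a$ has prefix $\hat a$, so the remainder stays positive and symmetric. By Corollary~\ref{C:peaks} this factors $D$, in time $n^{O(1)}l\log l$.
\end{proof}

\subsection{The complete algorithm}

\noindent{\bf Algorithm D.}

Input: Words $X,Y$ of length at most $l$ in the Artin generators.

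Output: The answers to (1)--(3) of Theorem~\ref{T:main}.
\begin{enumerate}
\item Compute the exponent sum $e$ of $X$, and apply the first of the following rules that fits.
\begin{enumerate}
\item If $e=0$, put $C_X=1$ if $X^+=1$, and fail otherwise.
\item If $n-1$ divides $e$, obtain $C_X$ from Algorithm B.
\item If $n$ divides $e$, obtain $C_X$ from Algorithm C.
\item In all other cases, fail.
\end{enumerate}
Declare $X$ periodic exactly when there is no failure. Do the same for $Y$.
\item If both are periodic, declare them conjugate exactly when their exponent sums agree.
\item In that case, return $C_XC_Y^{-1}$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{T:main}]
A braid with exponent sum zero is periodic if and only if it is trivial, which happens if and only if its positive part is trivial. This test costs $O(\min\{l^2n,\ n^cl\log l\})$, by Section~\ref{S:known} and Proposition~\ref{P:A}. The correctness and complexity of the other steps, and the bound $O(nl)$ on the output, follow from Theorem~\ref{T:EK} and Propositions~\ref{P:short}, \ref{P:B} and~\ref{P:C}.

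Substituting~(\ref{E:band}) gives an Artin word of length $O(n^2l)$. The output is empty unless $l\ge n-1$, so writing this word also takes time within both bounds.
\end{proof}

\begin{remark}
Theorem~\ref{T:lower} shows that any algorithm which writes out a conjugating word needs time $\Omega(nl)$. We do not know whether $O(nl)$ can be attained. The exponent $c$ given by our proof is large, and we have neither optimized it nor implemented the algorithms. We also do not know where the worst-case length of a shortest conjugating element in the {\it Artin} generators lies between $nl$ and $n^2l$.
\end{remark}

\end{document}
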